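\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\eps}{\varepsilon}

\title{Exactly how bad are treelike snarks?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every cycle cover of a cubic graph with $m$ edges has length at least $4m/3$. M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa proved that treelike snarks are frumious, that is, they never attain this bound. In this paper we determine by how much they miss it. We associate a positive integer $\eps(T)$ with each plane cubic tree $T$, and show that a treelike snark defined by $T$ has no cycle cover shorter than $4m/3+\eps(T)$. This is best possible for every $T$: equality holds when the building blocks come from the Petersen graph. On trees with $n\geq5$ leaves, $\eps$ takes exactly the values $1,\ldots,\lfloor (n-1)/4\rfloor$.

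The same method gives infinitely many cyclically 4--edge-connected snarks of girth 5 with no cycle cover shorter than $4m/3+(m-19)/64$. This improves the covering ratio $4/3+1/69$ obtained by M\'a\v{c}ajov\'a and \v{S}koviera.
\end{abstract}

\section{Motivation}

The Shortest Cycle Cover Conjecture of Alon and Tarsi \cite{AT} predicts that $scc(G)$, the minimum length of a cycle cover of a bridgeless graph $G$, is at most $\frac75|E(G)|$. When $G$ is cubic, every vertex lies on at least two cycles of any cover, and so $scc(G)\geq\frac43|E(G)|$. The whole difficulty is therefore contained in the following parameter.

\begin{definition}
The \emph{excess} of a bridgeless cubic graph $G$ is $\exc(G)=scc(G)-\frac43|E(G)|$.
\end{definition}

The excess vanishes if four perfect matchings cover $E(G)$, see \cite{St}. In particular, a graph with positive excess is a \emph{snark}, a bridgeless cubic graph which is not 3--edge-colourable. Such graphs are hard to find among \emph{non-trivial} snarks, those which are cyclically 4--edge-connected and have girth at least 5. Up to order 36 there are only two, the Petersen graph and the \emph{windmill} on 34 vertices, and both have excess 1 \cite{BGHM}. Esperet and Mazzuoccolo \cite{EM} constructed an infinite family with positive excess and an example with excess at least 2. Later, M\'a\v{c}ajov\'a and \v{S}koviera \cite{MSshort} disproved a conjecture from \cite{BGHM} by finding infinitely many cyclically 4--edge-connected cubic graphs with $\exc(G)\geq|E(G)|/69$. To our knowledge, no larger constant has been published.

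Treelike snarks, which are obtained by attaching 4--poles around a plane tree, form one of the main families of snarks not covered by four perfect matchings. They were introduced by Abreu et al.\ \cite{AKLM} and generalised in \cite{MSfour}. M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa \cite{MMMZ} call a bridgeless cubic graph \emph{frumious} if it cannot be made Class I by adding copies of a single perfect matching. They show that this is equivalent to having positive excess, and their main result is the following.

\begin{theorem}[\cite{MMMZ}]\label{thm:old}
Every treelike snark $G$ is frumious, that is, $\exc(G)\geq1$.
\end{theorem}

Our first aim is to replace this inequality by the optimal one for each tree. In Section \ref{sec:eps} we define a parameter $\eps(T)\geq1$ which depends only on the plane tree $T$. In Section \ref{sec:rel} we prove that every treelike snark $G$ defined by $T$ satisfies
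\[
\exc(G)\geq\eps(T),
\]
with equality for all the treelike snarks of Abreu et al.\ (Theorem \ref{thm:main}). In Section \ref{sec:values} we show that, on trees with $n\geq5$ leaves, the values of $\eps$ are exactly $1,\ldots,\lfloor(n-1)/4\rfloor$ (Theorem \ref{thm:range}). In Section \ref{sec:ratio} we raise the constant $1/69$ to $1/64$ (Theorem \ref{thm:ratio}), and show that the latter is also approached by non-trivial treelike snarks (Corollary \ref{cor:ratio}). Our proofs use neither Theorem \ref{thm:old} nor a computer.

\section{Notation and definitions}

A \emph{cycle} is an even subgraph and a \emph{circuit} is a connected 2--regular subgraph. The length of a cycle cover is the sum of the sizes of its cycles. For a set $S$ of vertices, $\partial S$ is the set of edges with exactly one end in $S$. The subgraph induced by $S$, together with the edges of $\partial S$ as \emph{dangling edges}, is a \emph{$k$--pole}, where $k=|\partial S|$. We identify it with $S$ when convenient.

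A \emph{frumious 4--pole} is obtained from a frumious snark by removing two adjacent vertices $u$ and $v$. Its dangling edges form two \emph{pairs}, one formerly incident with $u$ and the other with $v$. The Petersen graph gives the \emph{Petersen 4--pole}. This consists of a circuit $v_1v_2\ldots v_8$ with chords $v_2v_6$ and $v_4v_8$, one pair of dangling edges at $v_1,v_5$, and the other at $v_3,v_7$.

Let $T$ be a \emph{plane cubic tree}, that is, a plane tree with $n\geq3$ leaves whose $n-2$ \emph{inner} vertices have degree 3. Let $K$ be a circuit through the leaves in their cyclic order, so that $T\cup K$ is a plane graph with outer boundary $K$. A \emph{treelike snark defined by $T$} is constructed as follows:
\begin{itemize}
\item each leaf $x$ receives two new neighbours $x_1,x_2$;
\item each edge $xy$ of $K$ is replaced by a frumious 4--pole, with one pair joined to $x_1,x_2$ and the other to $y_1,y_2$.
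\end{itemize}
The 5--pole $\{x,x_1,x_2\}$ is called a \emph{leaf gadget}. When all the 4--poles are Petersen 4--poles we denote the graph by $P(T)$. These are the graphs of \cite{AKLM}, where they are shown to be non-trivial snarks. The windmill is $P(K_{1,3})$.

We regard the cycles of a cover of a cubic graph $G$ as colours, and let $\varphi(e)$ be the set of colours on the edge $e$. Sets are added by symmetric difference, and we write $12$ for $\{1,2\}$. Thus a cycle cover is an assignment $\varphi$ of non-empty sets whose sum is empty at every vertex, and hence on every edge-cut. Put $\mu(e)=|\varphi(e)|-1$, and let $c(v)\geq0$ be the number of colours at the vertex $v$ minus 2. We extend $\mu$ and $c$ to sets by summation. Then
\begin{equation}\label{eq:vertex}
\mu(\partial v)=1+2c(v),
\end{equation}
and the cover has length $\frac43|E(G)|+c(V(G))$. If $c(v)=0$, the three sets at $v$ have sizes $1,1,2$. Note also that $\mu(\partial S)\equiv|\partial S|\pmod 2$ for every $S$. We define
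\[
h(S)=\mu(\partial S)+2c(S).
\]
The two pairs of a frumious 4--pole have the same sum, which we call the \emph{flow} through it.

The next two lemmas are the only local facts needed for our lower bounds. The first is a version, for arbitrary covers, of an extension argument used in \cite{EM} and \cite{MMMZ}. Following flow values through such 4--poles and 5--poles is the method of \cite{MSfour}, where it is applied to covers by four perfect matchings.

\begin{lemma}\label{lem:pole}
Let $\sigma$ be the flow through a frumious 4--pole $A$.
\begin{itemize}
\item[(i)] If $|\sigma|=1$, then $c(A)\geq1$ and $h(A)\geq4$.
\item[(ii)] If $\sigma\neq\emptyset$, then $h(A)\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma\neq\emptyset$. Restoring $u$ and $v$ and assigning $\sigma$ to $uv$ gives a cycle cover of a frumious snark. Hence it is impossible that $c(A)=0$ and that each pair involves only two colours.

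If $|\sigma|=1$ and $c(A)=0$, all the dangling edges carry at most two colours, so each pair has the form $(q,pq)$, a contradiction. Moreover, $\mu$ is odd on each pair when $|\sigma|=1$. This proves (i). For (ii), note that $h(A)$ is even. If $h(A)=0$, then $c(A)=0$ and each pair has the form $(p,q)$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let $B=\{x,x_1,x_2\}$ be a leaf gadget with $c(B)=0$, and let $e$ be its dangling edge at $x$. Then $\mu(\partial B-e)=1+\mu(e)$.
\end{lemma}

\begin{proof}
Add the equations \eqref{eq:vertex} for $x_1$ and $x_2$, and subtract the one for $x$.
\end{proof}

\section{The parameter $\eps(T)$}\label{sec:eps}

The bounded faces of $T\cup K$, with their adjacencies, form a triangulated $n$--gon $D(T)$, whose vertices we call \emph{corners}. The triangles of $D(T)$ correspond to the inner vertices of $T$, its sides to the edges at the leaves, and its diagonals to the remaining edges of $T$. Every triangulated polygon arises in this way.

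A \emph{marking} declares each corner to be \emph{odd} or \emph{even}, with at least one odd corner, and declares some pairwise non-adjacent even corners to be \emph{null}. A side, diagonal or triangle is \emph{uniform} if its corners have the same parity. An odd corner is \emph{exposed} if it is adjacent to a null corner. A \emph{run} is a maximal sequence of even corners which are consecutive along the polygon.

\begin{definition}
The \emph{cost} of a marking is
\[
\#\{\text{uniform triangles}\}+\#\{\text{exposed corners}\}+\#\{\text{runs with no null corner}\}.
\]
The minimum cost of a marking of $D(T)$ is denoted by $\eps(T)$.
\end{definition}

\begin{proposition}\label{prop:positive}
If $T$ has $n$ leaves, then $1\leq\eps(T)\leq n-2$.
\end{proposition}

\begin{proof}
Making all the corners odd costs $n-2\geq1$. Any other marking has a run, so its cost is positive if no corner is null. If some corner is null, a triangle containing it is uniform or has an exposed corner.
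\end{proof}

A marking is \emph{reduced} if each run has at most one null corner. Making surplus null corners non-null does not increase the cost, so $\eps(T)$ is attained by a reduced marking.

\begin{lemma}\label{lem:cost}
The cost of a reduced marking is
\[
1+\#\{\text{uniform diagonals}\}+\#\{\text{exposed corners}\}-\#\{\text{null corners}\}.
\]
\end{lemma}

\begin{proof}
Delete from $T$ the edges corresponding to uniform sides and diagonals. The number of components containing an inner vertex is one more than the number of uniform diagonals. Each inner vertex now has degree 0 or 2, according as its triangle is uniform or not. So these components are the vertices of the uniform triangles, together with some paths between leaves. The number of paths is half the number of non-uniform sides, which is the number of runs. The formula follows.
\end{proof}

\section{A relation between $\eps(T)$ and $scc(G)$}\label{sec:rel}

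\begin{theorem}\label{thm:main}
Every treelike snark $G$ defined by $T$ satisfies
\[
scc(G)\geq\tfrac43|E(G)|+\eps(T).
\]
For $G=P(T)$, equality is attained by a cover with at most four cycles.
\end{theorem}

Each corner $F$ of $D(T)$, as a face, has exactly one edge in $K$. We denote by $A_F$ the 4--pole replacing this edge.

\subsection{The lower bound}

Consider any cycle cover of $G$, and let $\sigma_F$ be the flow through $A_F$. If the edge $e$ of $T$ separates the faces $F$ and $F'$, then $e$, a pair of $A_F$ and a pair of $A_{F'}$ form an edge-cut. Therefore
\begin{equation}\label{eq:potential}
\varphi(e)=\sigma_F+\sigma_{F'}.
\end{equation}
Give $F$ the parity of $|\sigma_F|$, and declare it null if $\sigma_F=\emptyset$. By \eqref{eq:potential}, no two null corners are adjacent. We have to show that $c(V(G))\geq\eps(T)$.

At the vertex $v$ of a uniform triangle all three sets have even size, so $c(v)\geq1$. If no corner is odd, this gives $c(V(G))\geq n-2\geq\eps(T)$. We may thus assume that we have a marking.

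\medskip\noindent\textbf{Claim I:} The number of exposed corners is at most the sum of $c$ over the 4--poles of the odd corners and the vertices of the non-uniform triangles.

\emph{Proof of Claim I.} Let $F$ be exposed. If $|\sigma_F|=1$, then $c(A_F)\geq1$ by Lemma \ref{lem:pole}. Otherwise, an edge of $T$ separating $F$ from a null corner carries an odd number of colours, at least 3. Charge $F$ to an inner vertex $v$ incident with this edge. Different corners use different edges. The sets at $v$ have two odd sizes $w_1,w_2$ and one even size $w_3\geq2$, so the triangle of $v$ is not uniform and
\[
c(v)=\frac{w_1+w_2+w_3}{2}-2\geq\frac{w_1-1}{2}+\frac{w_2-1}{2}.
\]
The right-hand side is at least the number of corners charged to $v$.

\medskip\noindent\textbf{Claim II:} If a run $F_1,\ldots,F_k$ has no null corner, then $c$ is positive on one of the 4--poles $A_{F_i}$ or on one of the $k+1$ leaf gadgets adjacent to them.

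\emph{Proof of Claim II.} Suppose not. By Lemma \ref{lem:pole}, $\sum_i\mu(\partial A_{F_i})\geq2k$. We compute the same sum by Lemma \ref{lem:leaf}. At each of the $k-1$ leaves inside the run, the edge of $T$ carries two colours, so the gadget contributes 2. At each of the two end leaves, the edge of $T$ carries one colour, so $\mu$ has total 1 on the other four dangling edges. This unit lies on the pair of the odd corner, and so the gadget contributes 0. The sum is thus $2k-2$, a contradiction.

\medskip
The sets of vertices used for the uniform triangles, for Claim I, and for the individual runs are pairwise disjoint. Hence $c(V(G))$ is at least the cost of the marking. \qed

\subsection{Shortest cycle covers of $P(T)$}

Take a reduced marking of cost $\eps(T)$. We construct a cover with colours $1,2,3,4$ in three steps.

\medskip\noindent\textbf{Step 1: the tree.} Let $d(F)$ be 0 for null corners, 1 for exposed corners, 2 for the other even corners, and 3 for the other odd corners. We choose sets $\sigma_F$ of size $d(F)$ such that $|\sigma_F+\sigma_{F'}|\in\{1,2\}$ for adjacent corners. A corner with $d=0$ only has neighbours with $d\in\{1,2\}$. So there are thirteen possibilities for the values of $d$ on a triangle, and they are realised by
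\begin{gather*}
(\emptyset,1,2),\ (\emptyset,1,12),\ (\emptyset,12,13),\ (1,2,3),\ (1,2,12),\ (1,2,123),\ (1,12,13),\\
(1,12,123),\ (1,123,124),\ (12,13,23),\ (12,13,123),\ (12,123,124),\ (123,124,134).
\end{gather*}
The sets on two adjacent corners are determined by their sizes, up to a permutation of the colours. Hence we can choose the sets one triangle at a time, each new triangle adding one new corner. Define $\varphi$ on $T$ by \eqref{eq:potential}. An inner vertex then has $c=1$ if its triangle is uniform, and $c=0$ otherwise.

\medskip\noindent\textbf{Step 2: the leaf gadgets.} In each run choose a \emph{root}: the null corner if there is one, and any corner otherwise. Let the leaf $x$ lie between $F$ and $F'$. If exactly one of them is even, let it be $F$. If both are even, let $F$ be the one closer to the root along the run. If both are odd, let $d(F)\leq d(F')$. Up to a permutation of the colours, $(\sigma_F,\sigma_{F'})$ appears in Table \ref{tab:leaf}, which we use to colour the edges at $x_1$ and $x_2$. In each row, $c=0$ at $x$, $x_1$ and $x_2$.

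\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$\sigma_F$ & $\sigma_{F'}$ & from $x_1,x_2$ to $A_F$ & from $x_1,x_2$ to $A_{F'}$ & $xx_1,\ xx_2$\\
\midrule
$\emptyset$ & 1 & 1, 1 & 2, 12 & 12, 2\\
12 & 1 & 1, 2 & 2, 12 & 12, 1\\
12 & 123 & 1, 2 & 3, 12 & 13, 1\\
$\emptyset$ & 12 & 3, 3 & 13, 23 & 1, 2\\
12 & 13 & 2, 1 & 23, 12 & 3, 2\\
1 & 2 & 3, 13 & 23, 3 & 2, 1\\
1 & 123 & 2, 12 & 23, 1 & 3, 2\\
123 & 124 & 1, 23 & 14, 2 & 4, 3\\
\bottomrule
\end{tabular}
\caption{Colouring a leaf gadget}\label{tab:leaf}
\end{table}

At an exposed corner $F$ with $\sigma_F=\{p\}$, the pairs of $A_F$ now have the form $(pq,q)$ and $(pr,r)$. We arrange that $q\neq r$. Suppose $q=r$, and let $e$ be the edge of $T$ separating $F$ from a null corner $F_0$. Removing $e$, $A_F$ and $A_{F_0}$ leaves two parts. Exchange $q$ with a colour outside $\{p,q\}$ on all coloured edges having an end in the first part. This fixes $\varphi(e)=\{p\}$, keeps the flows through $A_F$ and $A_{F_0}$, and gives $q\neq r$. At every other 4--pole the exchange is applied to all four dangling edges or to none. We can therefore treat the exposed corners one after the other.

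\medskip\noindent\textbf{Step 3: the 4--poles.} At a root, all four dangling edges carry one colour. At any other even corner, one pair carries two sets of size 1 and the other two sets of size 2. At an odd corner, each pair carries one set of each size. The automorphisms of the Petersen 4--pole can exchange the two pairs, and can reverse either pair while fixing the other. Up to these and to permutations of the colours, Table \ref{tab:pole} lists all the possibilities, together with an extension. Each chord receives the sum of the two sets on the circuit at either of its ends.

\begin{table}[ht]
\centering
\begin{tabular}{lcclc}
\toprule
Corner & at $v_1,v_5$ & at $v_3,v_7$ & $v_8v_1,v_1v_2,\ldots,v_7v_8$ & $c$\\
\midrule
null & 1, 1 & 1, 1 & 2, 12, 2, 12, 2, 12, 2, 12 & 0\\
null & 1, 1 & 2, 2 & 2, 12, 1, 12, 2, 12, 1, 12 & 0\\
even, not a root & 1, 2 & 13, 23 & 4, 14, 1, 3, 4, 24, 2, 3 & 0\\
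odd, not exposed & 12, 3 & 12, 3 & 2, 1, 2, 1, 13, 1, 2, 23 & 0\\
odd, not exposed & 12, 3 & 23, 1 & 2, 1, 2, 3, 13, 1, 2, 12 & 0\\
root, not null & 1, 2 & 1, 2 & 3, 13, 14, 4, 24, 4, 3, 23 & 1\\
exposed & 12, 2 & 13, 3 & 1, 2, 3, 1, 4, 24, 34, 4 & 1\\
\bottomrule
\end{tabular}
\caption{Colouring a Petersen 4--pole}\label{tab:pole}
\end{table}

In the resulting cover, $c(V(G))$ equals the cost of the marking. This completes the proof of Theorem \ref{thm:main}. \qed

\section{The values of $\eps(T)$}\label{sec:values}

\begin{theorem}\label{thm:range}
Let $n\geq5$ and $k$ be integers. There is a plane cubic tree $T$ with $n$ leaves and $\exc(P(T))=k$ if and only if $1\leq k\leq(n-1)/4$.
\end{theorem}

By Theorem \ref{thm:main} and Proposition \ref{prop:positive}, this follows from Propositions \ref{prop:upper} and \ref{prop:construction} below.

\subsection{An upper bound}

We average over four markings, which are built simultaneously by induction.

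A \emph{rooted polygon} $D$ is a triangulated polygon with a distinguished side $LR$, and $|D|$ is the number of its other sides. We allow the degenerate case of a single segment $LR$, for which $|D|=1$. Let $\alpha,\beta\in\{0,1,2\}$. A marking of $D$ of \emph{type} $\alpha\beta$ is defined as before, with these changes:
\begin{itemize}
\item an odd corner is not required, and runs are taken along the boundary path from $L$ to $R$ through all the corners;
\item $L$ and $R$ have the parities of $\alpha$ and $\beta$, and neither is null or exposed;
\item a run is not counted in the cost if it contains $L$ and $\alpha=0$, or if it contains $R$ and $\beta=0$.
\end{itemize}
Let $f_D(\alpha\beta)$ be the minimum cost of such a marking. Informally, 2 means that the run at that end is paid for inside $D$, and 0 that it is paid for outside.

If $|D|\geq2$, the triangle $LZR$ splits $D$ into two \emph{parts}, $D_1$ rooted at $LZ$ and $D_2$ rooted at $ZR$, with $|D|=|D_1|+|D_2|$. Whenever $\alpha,\gamma,\beta$ do not all have the same parity,
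\begin{equation}\label{eq:glue}
f_D(\alpha\beta)\leq f_{D_1}(\alpha\gamma)+f_{D_2}(\bar\gamma\beta),\qquad\text{where }\bar\gamma=2-\gamma.
\end{equation}
Indeed, combine two optimal markings. The triangle $LZR$ is not uniform and no new corner is exposed. If two runs merge at $Z$, only one of them was exempt on account of $Z$. So if the merged run has to be counted, the other one has been counted already.

Similarly, if a diagonal $LR$ cuts $D(T)$ into $D$ and $D'$, both rooted at $LR$, then
\begin{equation}\label{eq:close}
\eps(T)\leq f_D(\alpha\beta)+f_{D'}(\bar\alpha\bar\beta).
\end{equation}
Here a run made of $j$ pieces has $j-1$ junctions, each exempting only one piece, so some piece is counted or has a null corner. If all the corners are even, the right-hand side is at least $n-2$, and \eqref{eq:close} follows from Proposition \ref{prop:positive}.

Let $f_1(D)$, $f_2(D)$ and $f_3(D)$ be the sums of $f_D$ over the sets of types
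\[
S_1=\{01,10,12,21\},\qquad S_2=\{01,10,11,22\},\qquad S_3=\{00,11,12,21\},
\]
respectively. These sums do not change when $D$ is reflected. The map $\alpha\beta\mapsto\bar\alpha\bar\beta$ preserves $S_1$ and exchanges $S_2$ and $S_3$.

We need four small cases. We list the corners from $L$ to $R$, writing \texttt{o} for odd, \texttt{n} for null, and \texttt{e} for even and non-null.
\begin{itemize}
\item[\textbf{R.1}] If $|D|=1$, then $f_D$ is 1 on the types $12,21,22$ and 0 on the others. So $f_2(D)=1$.
\item[\textbf{R.2}] If $|D|=2$, the markings \texttt{eeo}, \texttt{oee}, \texttt{oeo}, \texttt{ene} give $f_2(D)\leq0+0+1+1=2$.
\item[\textbf{R.3}] If $|D|=3$, we may assume that both triangles contain $R$. The markings \texttt{eeeo} and \texttt{oooe} cost 0 in types $01$ and $10$, and 1 in types $21$ and $12$. So $f_1(D)\leq2$.
\item[\textbf{R.4}] Let $|D_1|=|D_2|=2$. The marking \texttt{eeoee} costs 0 in type $00$. Each of \texttt{oeeeo} (type $11$), \texttt{enone} (type $22$), \texttt{eneeo} (types $01,21$) and \texttt{oeene} (types $10,12$) costs 1. So $f_2(D)\leq4$ and $f_3(D)\leq3$.
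\end{itemize}

\begin{lemma}\label{lem:average}
For $i\in\{1,2,3\}$ we have $f_i(D)\leq|D|$, provided that $|D|\geq2$ when $i=1$, and $|D|\geq3$ when $i=3$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:glue} over the triples shown gives the following inequalities. The last one uses R.1.
\begin{center}
\begin{tabular}{ll}
\toprule
Triples $\alpha\gamma\beta$ & Inequality\\
\midrule
$011,\ 110,\ 221,\ 102$ & $f_1(D)\leq f_2(D_1)+f_2(D_2)$\\
$211,\ 102,\ 121,\ 010$ & $f_3(D)\leq f_1(D_1)+f_2(D_2)$\\
$011,\ 120,\ 101,\ 212$ & $f_2(D)\leq f_1(D_1)+f_3(D_2)$\\
$011,\ 100,\ 121,\ 212$ & $f_2(D)\leq f_1(D_1)+1$, if $|D_2|=1$\\
\bottomrule
\end{tabular}
\end{center}
We use induction on $|D|$, exchanging $D_1$ and $D_2$ by reflection when needed. The first inequality settles $i=1$. The second settles $i=3$, as we may assume $|D_1|\geq2$. Let $i=2$. By R.1 and R.2 we may assume $|D|\geq3$. If one part has size 1, use the fourth inequality. If both have size 2, use R.4. Otherwise we may assume $|D_1|\geq2$ and $|D_2|\geq3$, and use the third.
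\end{proof}

\begin{proposition}\label{prop:upper}
If $T$ has $n\geq5$ leaves, then $4\eps(T)\leq n-1$.
\end{proposition}

\begin{proof}
The inner vertices of $T$ form a tree on at least three vertices. The second vertex of a longest path in this tree either has degree 2, or has degree 3 and two neighbours of degree 1. Accordingly, a diagonal cuts $D(T)$ into $D$ and $D'$, where $|D'|\geq2$ and $D$ is as in R.3 or as in R.4. Sum \eqref{eq:close} over $S_1$ in the first case and over $S_3$ in the second. By Lemma \ref{lem:average} we obtain, respectively,
\[
4\eps(T)\leq f_1(D)+f_1(D')\leq2+(n-3),\qquad
4\eps(T)\leq f_3(D)+f_2(D')\leq3+(n-4).\qedhere
\]
\end{proof}

\subsection{Construction of trees with a prescribed value}

\begin{proposition}\label{prop:construction}
For all $k\geq1$ and $n\geq4k+1$ there is a plane cubic tree $T$ with $n$ leaves and $\eps(T)=k$.
\end{proposition}

\begin{proof}
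For $k=1$, let all the triangles share a corner, and make this the only even corner. Assume now that $k\geq2$.

To attach a \emph{fan} of length $j\geq2$ with \emph{foot} $W_0$ and \emph{hub} $Z$ to a side $W_0Z$ means to add corners $W_1,\ldots,W_j$ and the triangles $W_{t-1}W_tZ$, for $1\leq t\leq j$. The \emph{block} of the fan is $\{W_1,\ldots,W_j,Z\}$, and its \emph{spokes} are the diagonals $W_tZ$ with $1\leq t<j$.

Start from the $(2k-1)$--gon formed by the triangles
\[
\Delta_i=Y_iZ_iY_{i+1}\quad(0\leq i\leq k-2)\qquad\text{and}\qquad Z_iY_{i+1}Y_{i+2}\quad(0\leq i\leq k-3).
\]
For $0\leq i\leq k-2$, attach a fan of length 2 with foot $Y_i$ and hub $Z_i$. Attach another fan of length 2 with foot $Z_{k-2}$ and hub $Y_{k-1}$, and a fan of length $n-4k+1$ with foot $Y_1$ and hub $Y_0$. Let $D(T)$ be the resulting $n$--gon. Its diagonals are the spokes and the edges of the $k-1$ edge-disjoint triangles $\Delta_i$. The blocks are pairwise disjoint, and contain all the corners except $Y_1,\ldots,Y_{k-2}$.

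Give $Y_i$ and $Z_i$ the parity of $i$, give the new corners of each fan the parity opposite to that of its hub, and use no null corners. The only uniform diagonals are the $k-1$ diagonals $Y_iZ_i$, so $\eps(T)\leq k$ by Lemma \ref{lem:cost}.

Conversely, consider any reduced marking. The \emph{balance} of a fan is the number of its uniform spokes, plus the number of exposed corners in its block, minus the number of null corners in its block.

\medskip\noindent\textbf{Claim I:} Every balance is non-negative. If the balance is 0, the hub is exposed and the foot is even, then the run of the foot contains a null corner of the block.

\emph{Proof of Claim I.} If $Z$ is null, it is the only null corner of the block, and $W_1$ is exposed or lies on a uniform spoke. Let $Z$ be even and non-null. Each null $W_t$ with $1\leq t<j$ lies on a uniform spoke. If $W_j$ is null, then $W_{j-1}$ is not, and it is exposed or lies on a uniform spoke. In both cases the balance is non-negative.

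Finally, let $Z$ be odd and let the block have $z$ null corners. If $z\geq1$, then $Z$ is exposed. As the marking is reduced, there is an odd $W_t$ between any two successive null corners of the block, which gives $z-1$ uniform spokes. So the balance is non-negative. If it is 0 and $Z$ is exposed, then $z\geq1$ and no odd $W_t$ with $t\geq1$ precedes the first of these null corners. The claim follows.

\medskip\noindent\textbf{Claim II:} If a fan of length 2 has balance 0, a null foot and an even hub, then the run of the hub contains a null corner of the block.

\emph{Proof of Claim II.} The corner $W_1$ is not null, and it is exposed or lies on a uniform spoke. Hence $W_2$ or $Z$ is null.

\medskip
Each $\Delta_i$ has three uniform edges if it is uniform, and one otherwise. By Lemma \ref{lem:cost}, the cost of the marking is
\[
k+2u+b+x-z,
\]
where $u$ is the number of uniform $\Delta_i$, $b$ is the sum of the balances, and $x$ and $z$ count the exposed and the null corners among $Y_1,\ldots,Y_{k-2}$. We charge each null $Y_i$, $1\leq i\leq k-2$, to a different unit of $u+b+x$.

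If $\Delta_i$ is uniform, we use it. If $Z_i$ is odd, it is exposed. The fan with hub $Z_i$ then has positive balance by Claim I, since the run of $Y_i$ has no second null corner, and we use this fan. In the remaining case $Z_i$ is even and $Y_{i+1}$ is exposed. If $i<k-2$, we use $Y_{i+1}$. If $i=k-2$, one of the fans with hubs $Z_{k-2}$ and $Y_{k-1}$ has positive balance, and we use it: otherwise, by Claims II and I, the run of $Z_{k-2}$ would contain a null corner from each of their blocks. Hence the cost is at least $k$.
\end{proof}

\section{Non-trivial snarks with a larger excess}\label{sec:ratio}

Since $P(T)$ has $m=18n-3$ edges, Theorem \ref{thm:range} bounds its excess by $(m-15)/72$ when $n\geq5$. To do better, we keep the 5--edge-cuts behind \eqref{eq:potential} and join the pieces through an independent set of vertices. The resulting count is similar in spirit to the one with heavy dipoles in \cite{MSflow}.

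\begin{theorem}\label{thm:ratio}
For every integer $a\geq0$ there is a non-trivial snark $G_a$ of order $128a+98$ such that
\[
\exc(G_a)\geq3a+2=\frac{|E(G_a)|-19}{64}.
\]
\end{theorem}

\subsection{The construction}

The windmill consists of a central vertex $s$, three Petersen 4--poles and three leaf gadgets. The 25 vertices outside the leaf gadgets form its \emph{core}. We define the following graphs and 5--poles. Whenever a 5--pole replaces another, its dangling edges may be joined in any order.
\begin{itemize}
\item $X$ is the windmill with one leaf gadget removed. It has 31 vertices.
\item $G_0$ consists of three copies of $X$ and five new vertices, each joined to one dangling edge of each copy.
\item $X'$ is $G_0$ with one copy of $X$ removed. It has 67 vertices.
\item $X''$ is obtained from $X$ by replacing both its leaf gadgets by copies of $X'$. It has 159 vertices.
\item $G_{a+1}$ is obtained from $G_a$ by replacing a copy of $X$ by $X''$.
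\end{itemize}
Thus $V(G_a)$ is partitioned into $a$ cores, $3a+3$ copies of $X$, and an independent set $J$ of $10a+5$ vertices. Every edge leaving one of these cores or copies ends in $J$. Moreover, the three 5--edge-cuts around each core are edge-cuts of $G_a$. So, as in \eqref{eq:potential}, the three edges at its central vertex carry the pairwise sums of the flows through its three 4--poles. The same holds in every copy of $X$.

We first check that $G_a$ is non-trivial. Call a $k$--pole, with $k\in\{4,5\}$, \emph{sturdy} if it has no circuit shorter than 5, its dangling edges have distinct ends, and $|\partial S|\geq4$ for every set $S$ of at least two of its vertices, dangling edges included. In a cyclically 4--edge-connected cubic graph, every edge-cut with at least two vertices on each side has at least four edges. So if the girth is also at least 5, every such $k$--pole whose dangling edges have distinct ends is sturdy.

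Any partition of a sturdy pole into two non-empty sets is crossed by at least two of its edges. Indeed, one of the sets has at most two dangling edges, and at most one if it is a single vertex.

\begin{lemma}\label{lem:join}
Suppose that two sturdy $k$--poles are joined along their dangling edges, and that in one of them the ends of these edges are pairwise non-adjacent. Then the resulting graph is cyclically 4--edge-connected and has girth at least 5.
\end{lemma}

\begin{proof}
An edge-cut splitting both poles has at least four edges. Any other edge-cut has a side inside one pole, so it has at least four edges or isolates a vertex. A circuit meeting both poles uses at least two joining edges, at least two edges inside one pole, and at least one inside the other.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
Each $G_a$ is cyclically 4--edge-connected and has girth 5.
\end{lemma}

\begin{proof}
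The windmill is a non-trivial snark, so $X$ is sturdy. A circuit of $G_0$ meeting $J$ contains at least two vertices of $J$. These have no common neighbour, so the circuit has length at least 6. Consider an edge-cut of $G_0$ with at most three edges. It splits at most one copy of $X$. Two unsplit copies lie on the same side, being linked by five disjoint paths. The other side is $S\cup J'$, with $S$ in the third copy and $J'\subseteq J$. If $S=\emptyset$, the cut has $3|J'|$ edges, and otherwise it has at least $|\partial S|+|J'|$. In both cases this side is a single vertex.

So the lemma holds for $G_0$. Hence $X'$ is sturdy, and its dangling edges have pairwise non-adjacent ends. Apply Lemma \ref{lem:join} twice, replacing two leaf gadgets of the windmill by $X'$ one at a time. It follows that $X''$ is sturdy. Finally, removing a copy of $X$ from $G_a$ leaves dangling edges at five distinct vertices of $J$. So Lemma \ref{lem:join} carries the statement from $G_a$ to $G_{a+1}$.
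\end{proof}

\subsection{The excess}

Fix a cycle cover of $G_a$.

\begin{lemma}\label{lem:heavy}
Every copy of $X$ has $h(X)\geq3$, and each of the $a$ cores $C$ has $h(C)\geq7$.
\end{lemma}

\begin{proof}
In both cases, let $s$ be the central vertex, let $A_1,A_2,A_3$ be the 4--poles, and let $\sigma_1,\sigma_2,\sigma_3$ be the flows through them. Their pairwise sums are the sets at $s$, so at most one $\sigma_i$ is empty. If $c(s)=0$, two of these sums have size 1, and therefore
\begin{equation}\label{eq:null}
\sigma_i=\emptyset\quad\Longrightarrow\quad|\sigma_j|=1\text{ for some }j\neq i.
\end{equation}

As $\mu(\partial X)$ is odd, $h(X)\geq3$ whenever $c(X)\geq1$. Suppose $c(X)=0$. By Lemma \ref{lem:pole}(i) and \eqref{eq:null}, no $\sigma_i$ is empty. Let $e_1,e_2$ join $s$ to the two leaf gadgets of $X$. By Lemmas \ref{lem:pole}(ii) and \ref{lem:leaf}, and by \eqref{eq:vertex} at $s$,
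\[
6\leq\sum_{i=1}^3\mu(\partial A_i)\leq\mu(\partial X)+2+\mu(e_1)+\mu(e_2)\leq\mu(\partial X)+3.
\]

For a core, \eqref{eq:vertex} gives $h(C)=1+4c(s)+\sum_i h(A_i)$. We apply Lemma \ref{lem:pole}. If no $\sigma_i$ is empty, then $h(C)\geq1+2+2+2$. If one is empty and $c(s)\geq1$, then $h(C)\geq5+2+2$. If one is empty and $c(s)=0$, then $h(C)\geq1+4+2$ by \eqref{eq:null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
By \eqref{eq:vertex}, $\mu(\partial J)=|J|+2c(J)$. Hence the sum of $h$ over the cores and the copies of $X$ is $|J|+2c(V(G_a))$. By Lemma \ref{lem:heavy},
\[
2c(V(G_a))\geq7a+3(3a+3)-(10a+5)=6a+4.
\]
So $\exc(G_a)\geq3a+2$. In particular $G_a$ is a snark, and it is non-trivial by Lemma \ref{lem:nontrivial}. It has $192a+147$ edges.
\end{proof}

\begin{corollary}\label{cor:ratio}
Infinitely many non-trivial treelike snarks $G$ satisfy $\exc(G)\geq(|E(G)|-119)/64$.
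\end{corollary}

\begin{proof}
In one copy of $X$ in $G_a$, remove two adjacent vertices having no neighbour in $J$. This leaves a sturdy frumious 4--pole. Substituting it for a Petersen 4--pole of the windmill gives a treelike snark $G$ with $192a+183$ edges, which is non-trivial by Lemma \ref{lem:join}. We can also view $G$ as $G_a$ with one copy of $X$ replaced by another 5--pole, on which $h\geq1$ by parity. The count above now gives $\exc(G)\geq3a+1$.
\end{proof}

\section{Final remarks and related problems}

The lower bound in Theorem \ref{thm:main} uses the structure of a leaf gadget only through Lemma \ref{lem:leaf}. That lemma also holds for any 5--pole obtained by removing a path on three vertices from a simple bipartite cubic graph, with $e$ the edge formerly incident with the middle vertex: add \eqref{eq:vertex} over one class and subtract it over the other. So the bound extends to the Halin snarks of \cite{MSfour} whose 4--poles are frumious.

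On the other hand, the planarity of $T\cup K$ cannot be dropped, even in Theorem \ref{thm:old}. Take a ring of four Petersen 4--poles and four leaf gadgets, with flows $\emptyset,12,123,13$ in this order. Tables \ref{tab:leaf} and \ref{tab:pole} colour it with $c=0$, and the edges at the leaves receive $12,3,2,13$. Join the first and third of these to a new vertex, the second and fourth to another, and link the two new vertices by an edge of colour 1. The resulting graph has excess 0.

Theorems \ref{thm:main} and \ref{thm:range} are sharp, but we do not know whether Theorem \ref{thm:ratio} is.

\begin{problem}
Determine the upper limit of $\exc(G)/|E(G)|$ over non-trivial snarks $G$, as the order tends to infinity.
\end{problem}

By Theorem \ref{thm:ratio} the answer is at least $1/64$, and the Shortest Cycle Cover Conjecture would imply that it is at most $1/15$. All our examples have cyclic 4--edge-cuts, which leaves open the following analogue of a question of H\"agglund \cite{Ha}.

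\begin{problem}
Is the Petersen graph the only cyclically 5--edge-connected frumious snark?
\end{problem}

\end{document}
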